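# The basins of a degenerate Newton map: an elementary proof, and a gap in the blown-up case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roeder's theorem on the Newton map of $x(1-x)=y^2+Bxy-y=0$ makes two assertions about the first homology of the closed basins. We give a short elementary proof of a stronger form of the second. We show that the original proof of the first contains a sign error, and that its linking invariant becomes trivial once the error is corrected. We prove the first assertion for an explicit set of parameters, and we prove its analogue without blow-ups for all parameters. **We do not prove the first assertion as stated for all parameters.**

## 1. Previous results and what is new

Fix $B\in\mathbb C$ with $|1-B|>1$. Let $N$ be the Newton map of $P=x(1-x)$ and $Q=y^2+Bxy-y$. The roots are
$$r_1=(0,0),\quad r_2=(0,1),\quad r_3=(1,0),\quad r_4=(1,1-B),$$
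and their basins are denoted $W(r_i)$. The map preserves
$$X_l=\{\operatorname{Re}x<\tfrac12\}\times\widehat{\mathbb C}\qquad\text{and}\qquad X_r=\{\operatorname{Re}x>\tfrac12\}\times\widehat{\mathbb C}.$$
It is holomorphic on $X_r$ and has two points of indeterminacy $p,q$ in $X_l$.

Let $I$ be the set of points whose orbit reaches $p$ or $q$. Blowing up over $I$ gives a complex surface $X_l^\infty$ to which $N$ extends. The projection $X_l^\infty\to X_l$ is an isomorphism over $X_l\setminus I$.

The separatrices $W_0$ and $W_1$ consist of the points attracted to the invariant circles $S_0\subset\{x=0\}$ and $S_1\subset\{x=1\}$. The critical value parabola is $C=\{4Q-B^2P=0\}$.

Theorem 0.1 of Roeder [R] asserts the following.

* **(L)** The closures of $W(r_1)$ and $W(r_2)$ in $X_l^\infty$ have infinitely generated $H_1$.
* **(R)** The closures of $W(r_3)$ and $W(r_4)$ in $X_r$ have infinitely generated $H_1$ if $W_1\cap C\ne\emptyset$, and trivial $H_1$ otherwise.

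The argument in [R] uses real analyticity of the separatrices, Morse theory, linking with Green currents, and Mayer–Vietoris sequences. It builds on Hubbard and Papadopol [HP], who described the invariant lines and critical values and proved that the basins are connected. The linking method was extended to other maps by Hruska and Roeder [HR] and by Roeder [R2], and the analyticity theorem by Kaschner and Roeder [KR]. I know of no other proof of (L) or (R), and of no erratum.

**Theorem A.** *Let $|1-B|>1$. If $W_1\cap C\neq\emptyset$, then $W(r_3)$, $W(r_4)$ and their closures in $X_r$ all have $H_1$ of infinite rank. Otherwise the two closures are contractible.*

This contains (R). It also treats the open basins without the regularity hypothesis of [R, Corollary 0.2].

**Theorem B.** *Let $|1-B|>1$ and $a=(1-B)^2$. The basins of $r_1$ and $r_2$, and their closures, have $H_1$ of infinite rank*

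1. *in $X_l\setminus I$, for every such $B$;*
2. *in $X_l^\infty$, provided that either* (i) *$|a+1|\le2$ and $a\notin\mathbb R$, or* (ii) *$|a-1|\le1/\sqrt3$.*

The basins in part 1 are the ordinary ones: the sets of initial guesses in $\mathbb C^2$ from which Newton's method converges to the root. Region (i) contains $B=0.7857+1.1161i$, the first example pictured in [R]. Section 7 explains why the argument in [R] does not establish (L).

The method has two steps. First, $N$ acts on a suitable homology group surjectively and locally nilpotently, so one essential loop forces infinite rank. Second, one essential loop is detected by the winding number of a fibrewise Möbius function.

Besides textbook facts (Montel, Vitali, Jordan, Tietze, and openness of finite holomorphic maps), we use only the following result.

**$\lambda$-lemma** [MSS]. *Let $U\ni0$ be a simply connected domain in the unit disc $\mathbb D$, and let $E\subset\widehat{\mathbb C}$. Suppose the holomorphic maps $f_e:U\to\widehat{\mathbb C}$, $e\in E$, have disjoint graphs and satisfy $f_e(0)=e$. Then $(z,e)\mapsto(z,f_e(z))$ extends to a homeomorphism from $U\times\overline E$ onto the closure of the union of the graphs in $U\times\widehat{\mathbb C}$.*

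## 2. Heron's formula

Put $v=2y+Bx-1$ and $m(x)=1-x+(1-B)^2x$. Then $4Q-B^2P=v^2-m(x)$. Newton's method is unchanged by invertible linear combinations of the equations, and it commutes with affine changes of variables. Hence $N$ is given by
$$x'=\frac{x^2}{2x-1},\qquad v'=\frac12\Big(v+\frac{m(x')}{v}\Big).$$

Make the following substitutions.

* On $X_l$, put $z=x/(x-1)$, $u=v$ and $a=(1-B)^2$.
* On $X_r$, put $z=(x-1)/x$, $u=v/(1-B)$ and $a=(1-B)^{-2}$.

Either half becomes $X=\mathbb D\times\widehat{\mathbb C}$, with
$$N(z,u)=\Big(z^2,\ \frac12\Big(u+\frac{\ell(z^2)}{u}\Big)\Big),\qquad \ell(z)=\frac{1-az}{1-z},\qquad C=\{u^2=\ell(z)\}.$$

Write $N^n=(z_n,u_n)$, so that $z_n=z^{2^n}$. The roots are $r^\pm=(0,\pm1)$, and each is its own only preimage. The invariant circle is $S=\{0\}\times(i\mathbb R\cup\{\infty\})$. The line $u=\infty$ is invariant. The symmetry $u\mapsto-u$ commutes with $N$ and exchanges the roots, so it suffices to treat $r^+$.

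On the right half $|a|<1$, and we set $I=\emptyset$. On the left half $|a|>1$ and $\{p,q\}=\{(\pm a^{-1/2},0)\}$. There $I$ is a closed discrete set, lying over points $z$ with $z_n=1/a$ for some $n\ge1$.

Let $W^\pm\subset X\setminus I$ be the ordinary basins of $r^\pm$; they are open. Define
$$M(z)=\sum_{n\ge1}4^n|\ell(z_n)-1|,\qquad T^\pm=\{(z,u)\in\mathbb D\times\mathbb C:\ \pm\operatorname{Re}u>M(z)\}.$$
The function $M$ is continuous, $M(0)=0$, and $M(z^2)\le M(z)/4$.

**Lemma 1.** *We have $T^\pm\subset W^\pm$. The basins $W^\pm$ are connected. A point of $X\setminus I$ lies in neither basin if and only if it is attracted to $S$.*

*Proof.* Let $(z,u)\in T^+$ and $\xi=\operatorname{Re}u$. Since $|\ell(z^2)-1|<\xi$,
$$\operatorname{Re}u_1\ \ge\ \frac\xi2\Big(1+\frac1{|u|^2}-\frac1{|u|}\Big)\ \ge\ \frac38\,\xi\ >\ M(z^2).$$
So $N(T^+)\subset T^+$. On the connected open set $T^+$, the functions $u_n$ have positive real part, and they tend to $1$ near $r^+$. By Vitali's theorem $T^+\subset W^+$. Thus $W^+$ is the increasing union of the sets $N^{-n}(T^+)$.

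Remove from $T^+$ the finitely many fibres over $z=a^{-2^j}$, $0\le j<n$. What remains is connected and contains $r^+$. Over this set, $N^n$ is a proper holomorphic map with finite fibres, hence open and closed. Each component of the preimage therefore maps onto it, and so contains the unique preimage $r^+$ of $r^+$. The preimage is thus connected. It is dense in $N^{-n}(T^+)$, so $W^+$ is connected.

For a point in neither basin and each $n$, either $u_n=\infty$ or $|\operatorname{Re}u_n|\le M(z_n)$. Since $M(z_n)\to0$, the point is attracted to $S$. The converse is clear. ∎

Put $s(z)=1+M(z)+|\ell(z^2)|$. Then the graph of $\pm s$ lies in $W^\pm$, and $s(z)^2>|\ell(z^2)|$.

Let $Y$ be the space in which closures are taken: $X_r$, $X_l\setminus I$ or $X_l^\infty$. Define
$$A=\{\text{points of }Y\text{ whose orbit does not converge to }r^-\}.$$
Then $A$ is closed in $Y$ and $N(A)\subset A$. The basin of $r^+$ in $Y$ and its closure both lie between $W^+$ and $A$. We write $A|_D$ for the part of $A$ over a set $D\subset\mathbb D$, and similarly for other sets.

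## 3. The contractible part

Let $\Sigma\subset\mathbb D$ be the projection of $C\setminus(W^+\cup W^-)$. It is closed and does not contain $0$. Hence
$$G=\{z\in\mathbb D:\ z_n\notin\Sigma\text{ for all }n\ge1\}$$
is an open neighbourhood of $0$.

On the left half $1/a\in\Sigma$, because $(1/a,0)$ maps to the line $u=\infty$. So no point of $I$ lies over $G$.

**Lemma 2.** *Let $D\subset G$ be star-shaped about $0$. Then $A|_D$ is contractible, and $W^+|_D$ is path-connected and dense in it.*

This use of the $\lambda$-lemma follows [R, §3], where it is credited to Hubbard and Krief, and the global versions in [HR, R2].

*Proof.* The set $U=\{z:[0,z]\subset G\}$ is open and star-shaped, and it contains $D$. We work over $U$.

For $z\in U$, the rational function $u_n(z,\cdot)$ has degree $2^n$. Its critical values lie on the forward orbits of the points of $C$ over $z_1,\dots,z_n$. These orbits lie in the basins, so $\infty$ is not a critical value. Hence $\{u_n=\infty\}$ consists of $2^n$ disjoint holomorphic graphs over $U$.

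These families of graphs increase with $n$. They meet the fibre $z=0$ in a dense subset of $S$, since $(u-1)/(u+1)$ conjugates the map on that fibre to squaring. By the $\lambda$-lemma, the closure $K$ of their union is fibrewise homeomorphic to $U\times S$. It misses the open sets $W^\pm$.

Fix $z\in U$. Off the Jordan curve $K|_z$, no $u_n$ takes the value $\infty$. The functions $u_n/\sqrt{\ell(z_{n+1})}$, with square roots chosen to tend to $1$, therefore omit $\infty$, $0$ and $\pm i$. By Montel and Vitali, a side of the curve that meets a basin is contained in that basin. Both basins meet the fibre, so the two sides are $W^+|_z$ and $W^-|_z$.

Thus $A|_z$ is the closure of the Jordan domain $W^+|_z$. This gives density. Using the graph of $s$, it also gives path-connectedness.

Finally, let $\phi=(u-s)/(u+s)$, and use $\phi$ to identify $S$ with the unit circle. The projection $\chi:K\cong U\times S\to S$ agrees with $\phi/|\phi|$ on the deformation retract $K|_0$. So
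$$\chi=e^{i\theta}\phi/|\phi|$$
for a continuous real function $\theta$ on $K$. Extend $\theta$ by Tietze's theorem. The same formula then extends $\chi$ to $(K\cup W^-)\setminus\{u=-s\}$, and so gives a fibrewise retraction of this set onto $K$.

Together with the identity on $A$, this retracts $(D\times\widehat{\mathbb C})\setminus\{u=-s\}$ onto $A|_D$. The former space is homeomorphic to $D\times\mathbb C$, and a retract of a contractible space is contractible. ∎

## 4. One loop suffices

Let $V$ be the image of $H_1(W^+;\mathbb Q)\to H_1(A;\mathbb Q)$.

**Lemma 3.** *If $V\ne0$, then $V$ is infinite-dimensional. In that case every set between $W^+$ and $A$ has $H_1$ of infinite rank.*

*Proof.* The map $N$ is a four-sheeted covering over the complement in $X$ of the curves $C$, $\{z=0\}$ and $\{z=1/a\}$. Any loop in the open set $W^+$ can be perturbed off these curves. A multiple of it then lifts to a loop, which again lies in $W^+$. Hence $N_*:V\to V$ is surjective.

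A cycle in $A$ is compact, so some iterate of it lies over a small disc $\{|z|<\varepsilon\}\subset G$. There it bounds, by Lemma 2. Hence every element of $V$ is killed by a power of $N_*$.

If $V$ were finite-dimensional, $N_*$ would be both surjective and nilpotent, so $V=0$. The last assertion holds because $H_1(W^+)\to H_1(A)$ factors through the homology of any intermediate set. ∎

## 5. The loop, and the proof of Theorem A

The loop is the double lift of a path joining two branch points, as in the classical construction of cycles on a hyperelliptic curve.

**Lemma 4.** *Let either $R=\mathbb D$ and $D=\{0\}$, or let $R$ be a closed sector of $\mathbb D$ and $D$ the union of its two bounding radii. Assume:*

* *$D\subset G$;*
* *$\ell(z^2)\neq0$ on $R$, so that it has a continuous square root $\rho$ on $R$ with $\rho(0)=1$;*
* *$(c,-\rho(c))\in W^+$ for some $c\in R$.*

*Then $V\neq0$.*

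*Proof.* Over $R$, define
$$\iota(z,u)=\Big(z,\frac{\rho^2}{u}\Big),\qquad h(z,u)=\frac{\rho\,(u+s)}{su+\rho^2}.$$
The function $h$ is a Möbius map on each fibre, since $0<|\rho|<s$. Direct substitution gives
$$N\circ\iota=N,\qquad h\circ\iota=1/h,\qquad h(z,\pm\rho(z))=\pm1.$$

The zeros of $h$ form the graph of $-s$, and the poles form its image under $\iota$. Both lie in $W^-$. So $h$, composed with the projection $Y\to X$, is a continuous map $A|_R\to\mathbb C^*$.

If $R$ is a sector, we extend $h$ to all of $A$. By Lemma 2, $h=e^\psi$ on $A|_D$ for a continuous function $\psi$. Extend $\psi$ to $A$ by Tietze's theorem, and put $h=e^\psi$ outside $A|_R$.

By Lemma 1 there is a path $\alpha$ in $W^+$ from $(c,-\rho(c))$ to $r^+=(0,\rho(0))$. We may take it over $R$: stop it when it first lies over $D$, and complete it inside the path-connected set $W^+|_D$.

Both endpoints of $\alpha$ are fixed by $\iota$, so $\gamma=\alpha-\iota\alpha$ is a loop in $W^+$. Along $\alpha$, the function $h$ goes from $-1$ to $1$, so its argument changes by an odd multiple of $\pi$. Along $\iota\alpha$ its argument changes by the opposite amount. Hence $h\circ\gamma$ has odd winding number, and $[\gamma]\ne0$ in $H_1(A;\mathbb Q)$. ∎

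**Proof of Theorem A.** Take $Y=X_r$. By Lemma 1, $W_1\cap C=\emptyset$ if and only if $\Sigma=\emptyset$.

If $\Sigma=\emptyset$, then $G=\mathbb D$. Lemma 2 shows that $\overline{W^+}=A$ and that this set is contractible.

Now let $\Sigma\ne\emptyset$. Since $|a|<1$, the branch $\rho(z)=\sqrt{\ell(z^2)}$ with $\rho(0)=1$ is holomorphic and nonzero on $\mathbb D$.

Suppose that the graph of $-\rho$ misses $W^+$. By Lemma 1, on any smaller disc the functions $u_n(z,-\rho(z))$ omit the half-plane $\operatorname{Re}u>1$ for all large $n$. They tend to $-1$ near $z=0$, hence everywhere by Montel and Vitali. So the graph of $-\rho$ lies in $W^-$, and by symmetry the graph of $\rho$ lies in $W^+$. The images of these two graphs under $N$ cover $C$. Therefore $\Sigma=\emptyset$, a contradiction.

Thus Lemma 4 applies with $R=\mathbb D$, and Lemma 3 completes the proof. ∎

## 6. The left half: proof of Theorem B

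Now $|a|>1$. Choose $b$ with $b^2=a$ and $\operatorname{Re}b\ge0$, and put
$$w=\frac1b,\qquad L(z)=\frac{1-bz}{1-z}.$$
Then $L(z)L(-z)=\ell(z^2)$ and $L(z)+L(-z)=2L(z^2)$. Consequently
$$N(z,L(\pm z))=(z^2,L(z^2))\qquad\text{whenever }L(\pm z)\ne0.\tag{1}$$
In particular, $(z,L(z))\in W^+$ provided $z_n\neq w$ for all $n\ge0$.

### Part 1

Take $Y=X_l\setminus I$ and
$$g(z,u)=\frac{u+s}{su+\ell(z^2)}.$$
As in Lemma 4, the zeros and poles of $g$ lie in $W^-$, except for the poles at $p$ and $q$. These two points are not in $Y$, so $g:A\to\mathbb C^*$ is continuous.

Let $z$ run round a small circle about $w$. Then $(z,L(z))$ traces a loop in $W^+$, on which
$$g=\frac1{L(z)}\cdot\frac{s+L(z)}{s+L(-z)}.$$
The second factor is continuous and nonzero near $w$, because $L(w)=0$ and $L(-w)=2/(1+w)$ has positive real part. So $g$ has winding number $-1$ on this loop. Hence $V\neq0$, and Lemma 3 applies. ∎

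### Part 2

Take $Y=X_l^\infty$. By Lemma 3 it suffices to verify the hypotheses of Lemma 4.

**A point of $C\cap W^+$.** Put
$$\zeta=-\frac{b+3}{3b+1}=-\frac{1+3w}{3+w}.$$
Substitution gives
$$\ell(\zeta)=\Big(\frac{b+1}2\Big)^2,\qquad L(-\zeta)=-\frac{b+1}2,\qquad 1-|\zeta|^2=\frac{8(1-|w|^2)}{|3+w|^2}>\frac{1-|w|^2}2.$$
In particular $\zeta\in\mathbb D$.

In both regions (i) and (ii) we have $|a|\le3$, so $\tfrac12<|w|<1$. It follows that
$$|\zeta|^4<\tfrac14(1+|w|^2)^2\le|w|.$$
The last inequality holds at $|w|=\tfrac12$ and at $|w|=1$, and hence between them by convexity. Also $\zeta^2\ne w$, since $b(b+3)^2-(3b+1)^2=(b-1)^3\neq0$. Thus $\zeta^{2^n}\ne w$ for all $n\ge1$, and (1) gives
$$\big(\zeta,-\tfrac{b+1}2\big)\in W^+.$$

It now suffices to find a closed sector $R'\ni\zeta$ such that:

* **(a)** $\ell$ omits $(-\infty,0]$ on $R'$;
* **(b)** the union of the bounding radii of $R'$ is mapped into itself by $z\mapsto z^2$ and misses $\Sigma$.

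Indeed, let $R$ be a sector that $z\mapsto z^2$ maps bijectively onto $R'$, and let $c\in R$ satisfy $c^2=\zeta$. By (b), the bounding radii of $R$ lie in $G$. By (a), $\rho$ is the principal square root, so $\rho(c)=(b+1)/2$. Then $N(c,-\rho(c))=(\zeta,-\tfrac{b+1}2)$ lies in $W^+$, and hence so does $(c,-\rho(c))$.

**Case (i).** By complex conjugation we may assume $\operatorname{Im}a>0$. Let $R'$ be the closed upper half of $\mathbb D$. It contains $\zeta$, because $\operatorname{Im}w<0$.

We have $\ell=1+(a-1)x$ with $x=z/(z-1)$, and $\operatorname{Im}x\le0$ on $R'$. If $\ell$ were real and less than $1$, then $x=(\ell-1)/(a-1)$ would have positive imaginary part. This proves (a).

For (b), let $\mu$ and $\nu$ be the angles at $-1$ and at $1$ of the triangle with vertices $-1,1,a$. The hypothesis $|a+1|\le2$ says that $\nu$ is at most the third angle. Equivalently,
$$\mu+2\nu\le\pi.$$

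As $z$ increases through $(-1,1)$, the argument of $\ell(z)$ decreases from $\mu$ to $-\nu$, and it vanishes at $z=0$. For real $z$, the sequence $z_1,z_2,\dots$ decreases to $0$. So the total variation of the sequence $\arg\ell(z_n)$, $n\geq 0$, is a number $2\theta<\mu+2\nu\le\pi$.

Let $\sigma_n=\sqrt{\ell(z_n)}$ be the principal root. Consider the orbit of $(z,\sigma_0)$, and put $t_n=u_n/\sigma_n$. Then
$$t_0=1,\qquad t_{n+1}=J(t_n\sigma_n/\sigma_{n+1}),\qquad\text{where } J(t)=\tfrac12(t+1/t).$$
On the right half-plane, $|\arg J(t)|\le|\arg t|$ and $\operatorname{Re}J(t)\ge\cos(\arg t)$. By induction,
$$|\arg t_n|\le\sum_{k<n}|\arg\sigma_k-\arg\sigma_{k+1}|\le\theta<\frac\pi2,\qquad \operatorname{Re}t_n\ge\cos\theta.$$
Since $\sigma_n\to1$, we get $\liminf\operatorname{Re}u_n\ge\cos^2\theta>0$. So the orbit enters $T^+$. By symmetry $(z,-\sigma_0)\in W^-$. Hence the real diameter misses $\Sigma$, which proves (b).

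**Case (ii).** Let $R'=\{2\pi/3\le\arg z\le4\pi/3\}$. The arguments of $b+3$ and $3b+1$ both lie between $0$ and $\arg b$, and $|\arg b|<\pi/4$. So $\zeta\in R'$.

On $R'$ we have $|1-z|^2\ge1+|z|+|z|^2\ge3|z|^2$. Therefore
$$|\ell(z)-1|=\frac{|a-1|\,|z|}{|1-z|}\le\frac13,$$
which proves (a).

Squaring exchanges the two bounding radii. Over them, $|u-1|\le\frac13$ implies
$$|u_1-1|=\frac{|(u-1)^2+\ell(z^2)-1|}{2|u|}\le\frac{1/9+1/3}{4/3}=\frac13.$$
The principal root $u=\sqrt{\ell(z)}$ satisfies $|u-1|\le\frac13$, so its orbit enters $T^+$. With the symmetry $u\mapsto -u$, this proves (b). ∎

## 7. The gap in the original proof of (L)

References in this section are to the arXiv version of [R]. Write $A_i$ for the closure of $W(r_i)$ in $X_l^\infty$. Roeder constructs a linking homomorphism $lk:H_1(W_0)\to\mathbb Q$ and uses the exact sequence
$$H_2(X_l^\infty)\xrightarrow{\ \partial\ }H_1(W_0)\xrightarrow{\ i\ }H_1(A_1)\oplus H_1(A_2)\to0.$$

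In [R, §8.7] this sequence is split into even and odd parts under $\tau(z,u)=(z,-u)$. The odd parts are taken to form an exact sequence. From this it is concluded that $lk$, restricted to odd classes, descends through $i$.

However, $\tau$ exchanges $A_1$ and $A_2$, so $\partial\tau_*=-\tau_*\partial$, as a lemma in that same section confirms. Thus $\partial$ sends *even* classes to odd ones, and the sequence of odd parts is not exact.

The invariant circle $S_0$ shows directly that $lk$ does not descend:

* Its class is odd, because $u\mapsto-u$ reverses the orientation of $i\mathbb R\cup\{\infty\}$.
* We have $i[S_0]=0$, because $S_0$ bounds a hemisphere of the fibre $z=0$ in each of $A_1$ and $A_2$.
* We have $lk[S_0]=\pm1$, by the Normalization Lemma of [R, §8.5].

Taking linking numbers modulo $lk(\ker i)$ does not repair the argument. It is shown in [R, §8.6] that $lk$ takes values in $\mathbb Z[\frac12]$, and that exceptional divisors $E$ give $lk(\partial[E])=2^{-k}$ for arbitrarily large $k$. Hence $lk(\ker i)$ is the entire image of $lk$, and the quotient invariant is zero.

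This objection does not affect (R), because $H_2(X_r)$ is cyclic.

For parameters outside Theorem B(2), I know neither a proof of (L) nor a counterexample. By Lemma 3, it would suffice to find a single loop in the ordinary basin that has infinite order in $H_1(A)$.
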